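# Global weak solutions without defect measure to a 3D/3D fluid-structure interaction problem with contacts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a three-dimensional nonlinear viscoelastic solid immersed in a compressible viscous fluid with no-slip coupling. The solid may touch itself and the container. Kampschulte, Muha and Trifunović solved this problem globally in time up to a defect measure, which records concentrations of the pressure at self-contact. We prove that global weak solutions exist without any defect measure when the solid carries a multipolar viscosity with an arbitrarily small coefficient. The fluid obeys the ordinary Navier–Stokes equations with any adiabatic exponent $\gamma>3/2$. The logarithm of the gap between opposing surfaces is assumed to be integrable initially, and we show that it stays so. In particular, the contact set has zero area at every time. The proof rests on a hidden regularity: the normal to the interface has one derivative more than the energy provides.

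## 1 Introduction

### 1.1 Problem definition

A viscoelastic solid moves in a rigid container filled with a barotropic gas. Let $\Omega,\Omega_S\subset\mathbb R^3$ be bounded open sets with smooth boundaries. The first is the container. The second is the reference configuration of the solid, which may consist of several bodies. Put $\Gamma:=\partial\Omega_S$ and $Q_T:=(0,T)\times\Omega$. The unknowns are:

- the deformation $\eta:(0,T)\times\Omega_S\to\Omega$, which determines the solid domain $S(t):=\eta(t,\Omega_S)$ and the fluid domain $F(t):=\Omega\setminus\overline{S(t)}$;
- the density $\rho$ and the velocity $u$ of the fluid.

#### 1.1.1 Elastodynamics

Fix an integer $m\ge5$ and a number $\kappa>0$. The admissible deformations are
$$\mathcal E:=\{\eta\in H^m(\Omega_S):\ \inf\det\nabla\eta>0,\ \ \eta\text{ is injective on }\Omega_S,\ \ \eta(\Omega_S)\subset\Omega\}.$$
They need not be injective on $\Gamma$, and $\eta(\Gamma)$ may meet $\partial\Omega$. The elastic energy and the Kelvin–Voigt dissipation are
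$$E(\eta):=\int_{\Omega_S}W(\nabla\eta,\nabla^2\eta),\qquad R(\eta,b):=\int_{\Omega_S}|\nabla b^\top\nabla\eta+\nabla\eta^\top\nabla b|^2 .$$
We assume that $W\ge0$ is of class $C^1$ where the determinant is positive, and that the following holds for some $q>3$.

**(E)** On each set $\{\eta\in\mathcal E:E(\eta)\le E_0\}$, the norm $\|\eta\|_{W^{2,q}}$ is bounded and $\det\nabla\eta$ is bounded away from zero.

No convexity is required. The model energy of [2, 3, 15] satisfies (E) by [12].

In addition, the solid has a multipolar viscosity in the sense of [19, 21], given by the form
$$\mathcal A(\eta;b,\phi):=\int_{\eta(\Omega_S)}\nabla^m(b\circ\eta^{-1}):\nabla^m(\phi\circ\eta^{-1})\,dx .$$
This form is frame-indifferent, because $\nabla^m$ annihilates rigid velocity fields. The equation of motion is
$$\partial_t^2\eta+DE(\eta)+D_2R(\eta,\partial_t\eta)+\kappa\mathcal A(\eta;\partial_t\eta,\cdot)=0\quad\text{in }\mathcal D'((0,T)\times\Omega_S).\tag{1.1}$$

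#### 1.1.2 Fluid equations

In $F(t)$ we impose
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p=\operatorname{div}\mathbb S(\nabla u).\tag{1.2}$$
Here $p=\rho^\gamma$ and $\mathbb S(\nabla u)=\mu(\nabla u+\nabla u^\top)+(\zeta-\frac23\mu)\operatorname{div}u\,\mathbb I$, with $\mu,\zeta>0$. We write $\nu:=\frac43\mu+\zeta$.

#### 1.1.3 Coupling conditions

The coupling is that of [15]. Velocities agree and tractions balance on the fluid-solid interface and at self-contact. Both velocities vanish on $\partial\Omega$. The higher-order boundary conditions for the solid are the natural ones. All these conditions are encoded in Definition 2.1.

For $\eta\in\mathcal E$ and $X\in\Gamma$, let $n(X)$ be the unit normal to the deformed surface at $\eta(X)$, pointing out of the solid. The *gap* at $X$ is
$$h(X):=\inf\{z\ge0:\ \eta(X)+zn(X)\in\eta(\Gamma\setminus\{X\})\cup\partial\Omega\}.$$
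It vanishes exactly at the points of contact. We call $\eta$ *contact-free* if $h>0$ on $\Gamma$.

The initial conditions are $\eta(0)=\eta_0$, $\partial_t\eta(0)=v_0$, $\rho(0)=\rho_0$ and $(\rho u)(0)=j_0$. With $h_0$ the gap of $\eta_0$, we assume
$$\begin{gathered}\eta_0\in\mathcal E\cap H^{m+1}(\Omega_S),\qquad\log h_0\in L^1(\Gamma),\qquad v_0\in L^2(\Omega_S),\\ 0\le\rho_0\in L^\gamma(F(0)),\qquad j_0=0\text{ on }\{\rho_0=0\},\qquad|j_0|^2/\rho_0\in L^1(F(0)).\end{gathered}\tag{1.3}$$
The condition on $h_0$ holds for every contact-free configuration. It also allows initial contact of finite order at points or along curves.

### 1.2 Main results and literature review

Our main theorem is the following.

**Theorem 1.1.** *Let $\gamma>3/2$, $\kappa>0$, $m\ge5$ and $T>0$, and assume (E) and (1.3). Then there is a weak solution on $(0,T)$ in the sense of Definition 2.1. Its momentum equation holds across the contact set and contains no defect measure.*

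The defect measure of [15] comes from the geometry of the fluid domain. At contact this domain has cusps and can split into infinitely many pockets, even if the solid is $C^\infty$. For this reason the defect measure is suggested there to be the optimal framework. Cusps and pockets are possible in our model too. The next theorem explains why the pressure nevertheless does not concentrate.

**Theorem 1.2.** *The solution in Theorem 1.1 can be chosen so that, with constants $C,r_0,\alpha>0$ depending only on the data and $T$:*

1. *$\int_\Gamma|\log h(t)|\le C$ for every $t\in[0,T]$. In particular, the contact set has zero area at every time.*
2. *For all $r>0$,*
$$\int_0^T\!\!\int_{\{0<h<r_0\}}\frac1h\int_0^h\rho^\gamma(t,\eta+zn)\,dz\,dX\,dt\le C,\qquad\int_0^T\!\!\int_{\{\operatorname{dist}(x,\partial F(t))<r\}}\rho^\gamma\le Cr^\alpha .$$
3. *$n\in L^\infty(0,T;H^{m-1/2}(\Gamma))$.*

In [15] the wetted part of the solid's surface is shown to have area bounded below. By Claim 1, in our setting it is the whole surface up to a null set. Thus the fat Cantor sets of [15, Section 3.1] cannot form. Contact itself does occur.

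**Proposition 1.3.** *There are contact-free data satisfying (1.3), and viscosities $\mu,\zeta>0$, for which every weak solution reaches contact in finite time.*

Two limitations should be stated. First, our constants depend on $\kappa$, and we do not settle whether the defect measure can be removed for $\kappa=0$, which is the model of [15]. Second, the example in Proposition 1.3 has vacuum between the solid and the wall.

For bulk solids with large deformations, weak solutions up to the first contact were constructed in [2] for incompressible fluids, and in [3] for compressible fluids with $\gamma>12/7$. Slip conditions are treated in [6]. The closest work is [15], which passes through contact for $\gamma>12/7$ at the price of the defect measure. Roubíček [22] studies multipolar solids in a fluid that is multipolar as well. There the whole velocity field is Lipschitz, which prevents collisions. As far as we know, Theorem 1.1 is the first existence result through self-contact, without a defect, for a bulk solid in a compressible Navier–Stokes fluid.

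Global solutions with contact are known for rigid bodies in a compressible fluid [9] and for a beam over an incompressible fluid [7]. In incompressible fluids with no-slip conditions contact is often impossible [11, 13]. For compressible fluids there are collision results for rough rigid bodies [14] and a conditional no-contact theorem for beams [4]. For a plate moving vertically over a flat bottom, Trifunović [23] proved that the logarithm of the height stays integrable. Claim 1 is the counterpart of his result for freely deforming solids.

The range $\gamma>3/2$ is the classical one of [10]. A recent improvement in the whole space [18] is not used here.

### 1.3 The strategy of the proof

We test the momentum equation with two fields.

The first equals $n$ on the surface of the solid and decays linearly across the gap. Its divergence is close to $-1/h$, and the viscous stress produces the time derivative of $\log h$, as in [23]. Schematically,
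$$\Pi:=\sup_t\int_\Gamma|\log h|+\iint\frac ph\ \lesssim\ 1+\sup_t\|n\|_{H^{m-1/2}}.\tag{1.4}$$
The field has to be normal up to an error $O(\sqrt h)$, since otherwise the shear stress in the gap is not controlled. Over a flat bottom one can use a constant vector. At self-contact one needs $n$ itself. This has one derivative less than $\eta$, so the energy does not bound the right-hand side of (1.4).

The second field is the mean curvature vector. We show that the multipolar stress tested with it equals the time derivative of the missing norm of $n$, up to terms that Gronwall's lemma absorbs. The curvature is bounded by the energy, so the work of the fluid is at most of order $\Pi$. Hence
$$\sup_t\|n\|^2_{H^{m-1/2}}\lesssim1+\Pi.\tag{1.5}$$
The norm of $n$ appears linearly in (1.4) and quadratically in (1.5), so the two estimates close.

For a beam, testing with the curvature is an idea of Grandmont and Hillairet [11]. The regularity needed to justify our test comes from relabelling invariance, as in Ebin and Marsden [8]. From [15] we borrow the penalized coupling, the damping of the density and the use of a contact penalization.

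Section 2 defines weak solutions. Section 3 studies the gap, and Section 4 proves the identities behind (1.4) and (1.5). Approximate solutions are built in Section 5. Sections 6 and 7 contain the two limit passages, and Section 8 proves Proposition 1.3.

## 2 Weak solution

We extend $u$ to the solid by $\partial_t\eta\circ\eta^{-1}$ and $\rho$ by zero. Outside $\Omega$ both are zero. We abbreviate $L^2(0,T;H^m)$ to $L^2H^m$, and similarly for other spaces. Put
$$\mathfrak f(\xi):=\rho u\cdot\partial_t\xi+\rho u\otimes u:\nabla\xi+p\operatorname{div}\xi-\mathbb S(\nabla u):\nabla\xi,$$
$$\mathcal S(\phi):=\int_{\Omega_S}v_0\cdot\phi(0)+\int_0^T\Big(\int_{\Omega_S}\partial_t\eta\cdot\partial_t\phi-\langle DE(\eta)+D_2R(\eta,\partial_t\eta),\phi\rangle-\kappa\mathcal A(\eta;\partial_t\eta,\phi)\Big).$$

**Definition 2.1.** A triple $(\eta,\rho,u)$ is a weak solution if:

1. $\eta\in H^1(0,T;H^m(\Omega_S))$ takes values in $\mathcal E$, and $\eta(0)=\eta_0$. Moreover $u\in L^2(0,T;H^1_0(\Omega))$ and $0\le\rho\in C_w([0,T];L^\gamma(\Omega))$, with $\rho(0)=\rho_0$.
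2. $u\circ\eta=\partial_t\eta$ in $\Omega_S$, and $\rho=0$ in $S(t)$.
3. The continuity equation holds in $\mathcal D'((0,T)\times\mathbb R^3)$. So does
$$\partial_tb(\rho)+\operatorname{div}(b(\rho)u)+(\rho b'(\rho)-b(\rho))\operatorname{div}u=0$$
for every $b\in C^1[0,\infty)$ that is constant for large arguments.
4. For every $\xi\in C_c^\infty([0,T)\times\Omega)$,
$$\int_0^T\!\!\int_{F(t)}\mathfrak f(\xi)+\int_{F(0)}j_0\cdot\xi(0)+\mathcal S(\xi\circ\eta)=0.\tag{2.1}$$
5. For almost every $t$,
$$\mathscr E(t)+\int_0^t\Big(\int_F\mathbb S(\nabla u):\nabla u+2R(\eta,\partial_t\eta)+\kappa\mathcal A(\eta;\partial_t\eta,\partial_t\eta)\Big)\le\mathscr E_0.$$
Here $\mathscr E:=\int_\Omega\big(\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}\big)+\frac12\|\partial_t\eta\|_{L^2}^2+E(\eta)$, and $\mathscr E_0$ is the energy of the data.

**Remark 2.2.** The test functions are those of [15] and are unrestricted at self-contact. All kinematic conditions follow from items 1 and 2 by taking traces.

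## 3 Geometric properties of deformations with allowed contact

Let $\mathcal E_M:=\{\eta\in\mathcal E:\|\eta\|_{H^m}\le M,\ \det\nabla\eta\ge1/M\}$. This set is compact in $C^3(\overline{\Omega_S})$. Indeed, a $C^1$ limit of injective maps on an open set is injective and open if its Jacobian does not vanish.

**Lemma 3.1.** *Let $\eta\in H^1H^m$ take values in $\mathcal E$, and suppose that*
$$\|\eta(0)\|_{H^m}+\operatorname*{ess\,sup}_t\big(E(\eta)+\|\partial_t\eta\|_{L^2}^2\big)+\int_0^T\mathcal A(\eta;\partial_t\eta,\partial_t\eta)\le C_0 .$$
*Then there is $M=M(C_0,T)$ such that $\eta(t)\in\mathcal E_M$ for all $t$ and $\|\partial_t\eta\|_{L^2H^m}\le M$.*

*Proof.* By (E), the sets $S(t)$ satisfy the interior cone condition with a fixed cone. The constants in the interpolation and embedding inequalities depend only on this cone [1, Theorems 4.12 and 5.2]. Hence the norms of $v:=\partial_t\eta\circ\eta^{-1}$ in $H^m$, $W^{m-1,6}$ and $W^{m-2,\infty}$ of $S(t)$ are bounded in $L^2(0,T)$.

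Differentiate $\partial_t\eta=v\circ\eta$. Then $\partial_t\nabla^j\eta-(\nabla v\circ\eta)\nabla^j\eta$ is a sum of products of $\nabla^iv\circ\eta$, $2\le i\le j$, with derivatives of $\eta$ of order at most $j+1-i$. Induction and Gronwall's lemma bound $\nabla^j\eta$ in $L^\infty$ for $j\le m-2$, in $L^6$ for $j=m-1$, and in $L^2$ for $j=m$. The same formula then bounds $\partial_t\eta$. ∎

For $\eta\in\mathcal E_M$ and $j\le m$, composition with $\eta$ is an isomorphism $H^j(S)\to H^j(\Omega_S)$ with uniform bounds. Together with the interpolation inequality just used, this gives
$$\|b\|_{H^m}^2\le C\big(\mathcal A(\eta;b,b)+\|b\|_{L^2}^2\big).\tag{3.1}$$

We treat the wall as one more surface. On $\partial\Omega$, let $\eta$ be the identity and $n$ the inner unit normal. Variations $\phi$ of $\eta$ are zero there. Set $\hat\Gamma:=\Gamma\sqcup\partial\Omega$ and
$$\Theta(X,z):=\eta(X)+zn(X),\qquad X\in\Gamma.$$

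**Lemma 3.2.** *There is $r_0=r_0(M)\in(0,1)$ such that, after $h$ is replaced by $\min\{h,r_0\}$, the following holds for $\eta\in\mathcal E_M$.*

1. *If $h(X)<r_0$, there is a unique $X'\in\hat\Gamma\setminus\{X\}$ with $\Theta(X,h)=\eta(X')$. The normal $n':=n(X')$ satisfies $|n+n'|\le C\sqrt h$ and $n\cdot n'\le-\frac12$.*
2. *Locally on $\mathcal E_M\times\Gamma$, the gap is the minimum of $r_0$ and a $C^1$ function of $(\eta,X)\in C^2\times\Gamma$. Where $h<r_0$,*
$$|\nabla h|\le C\sqrt h,\qquad Dh[\phi]=\frac{n'\cdot(\phi(X')-\phi(X))}{n\cdot n'}+O(h\|\phi\|_{C^1}).\tag{3.2}$$
3. *$\Theta(X,z)$ lies in $F$ for $0<z<h(X)$ and in $S$ for $-2r_0<z<0$. A fixed finite family of patches covers $\Gamma$, and over each patch $\Theta$ is a diffeomorphism on $|z|<2r_0$ with uniform bounds.*
4. *If $\eta$ is contact-free, every $x\in F$ with $d:=\operatorname{dist}(x,S)<r_0$ has the form $\Theta(X,d)$ with $d<h(X)$.*

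*Proof.* Choose $r_1$ so that all $\eta\in\mathcal E_M$ are uniformly bi-Lipschitz on the sets $\overline{\Omega_S}\cap B(X,4r_1)$. Call two points of $\hat\Gamma$ *remote* if exactly one lies on $\partial\Omega$, or if both lie on $\Gamma$ at distance at least $2r_1$. Distinct points that are not remote have distinct images. By the $C^2$ bound they satisfy
$$|(\eta(X')-\eta(X))\cdot n(X)|\le C|\eta(X')-\eta(X)|^2.\tag{3.3}$$

For a uniform $r_2>0$, the ball $B_X:=B(\eta(X)-r_2n(X),r_2)$ lies in $\eta(\Omega_S\cap B(X,r_1))$ if $X\in\Gamma$, and outside $\Omega$ if $X\in\partial\Omega$. Remote points have disjoint balls. Therefore $|n-n'|\ge2-|\eta(X)-\eta(X')|/r_2$ for such points, and so
$$|n(X)+n(X')|^2\le4|\eta(X)-\eta(X')|/r_2.\tag{3.4}$$

**Claim 1.** A *crossing* for $X$ is a pair $(z,X')$ with $|z|\le2r_0$, $X'\ne X$ and $\Theta(X,z)=\eta(X')$. For small $r_0$, (3.3) forces $X'$ to be remote from $X$. Then (3.4) gives the bounds on $n'$. Also $z\ge0$, since otherwise $B_X$ would meet $B_{X'}$.

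Suppose there are two crossings, with points $X'\ne X''$. Their normals are almost equal, so by (3.4) they are not remote. But $\eta(X'')-\eta(X')$ is parallel to $n(X)$, which contradicts (3.3) at $X'$.

**Claim 2.** Remoteness is a closed condition, so limits of crossings are crossings. Crossings are transversal, so the implicit function theorem applies. Differentiate $\eta(X)+hn(X)=\eta(X')$ and multiply by $n'$. A variation of $\eta$ gives the second formula in (3.2). A tangential derivative $\partial$ in $X$ gives $|\partial h|\le C|(n+n')\cdot\partial\eta|+Ch$, which is the first.

**Claim 3.** The statements on negative $z$ and on patches hold for small $r_0$. The segment $0<z<h(X)$ avoids $\eta(\hat\Gamma)$, so it lies in $F$, in $S$, or outside $\overline\Omega$. In the last case $\eta(X)\in\partial\Omega$, which contradicts $h(X)>0$.

In the second case the preimages of the segment accumulate, as $z\to0$, at a point $X''\ne X$ with $\eta(X'')=\eta(X)$. If $X''\in\Gamma$, again $h(X)=0$. If $X''\in\Omega_S$, injectivity fails because $\eta$ is open.

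**Claim 4.** Let $\eta(X)$ be a point of $\overline S$ nearest to $x$. Then $x=\Theta(X,d)$. If $h(X)\le d$, the crossing is with the wall. By uniqueness the ray does not return to $\Omega$ before $z=2r_0$, which contradicts $x\in F$. ∎

From now on $h$ denotes the truncated gap, and $\ell:=\log(r_0/h)\ge0$.

### 3.1 Test functions for contact-free motions

For $c>0$, the set $\{\eta\in\mathcal E_M:h\ge c\}$ is compact. Hence there is a neighbourhood of $\overline{\Omega_S}$ that is mapped diffeomorphically into $\Omega$ by the Stein extension $\tilde\eta$ of every such $\eta$. With a cut-off $\psi$ supported there and equal to $1$ on $\Omega_S$, define
$$\operatorname{Ext}\phi:=(\psi\tilde\phi)\circ\tilde\eta^{-1}.$$
Its derivatives depend on $c$, but $\|\operatorname{Ext}\phi\|_\infty\le C\|\phi\|_{H^3}$ with $C$ independent of $c$.

Let $\eta\in H^1H^m$ be contact-free at all times, and put $\mathcal T:=L^2H^m\cap H^1H^3$. An *extension* of $\phi$ is a continuous field $\xi$ on $\overline{Q_T}$ such that
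$$\xi\circ\eta=\phi,\qquad\xi|_{\partial\Omega}=0,\qquad\nabla\xi\in L^\infty,\qquad\partial_t\xi\in L^2L^\infty .$$

**Lemma 3.3.** *Let $A_0\in L^2L^1$, $A_1,A_2\in L^1(Q_T)$ and $j\in L^1(\Omega)$. Let $\Lambda$ be a bounded linear functional on $L^2H^m\cap H^1L^2$. Suppose that*
$$\int_{Q_T}(A_0\cdot\partial_t\xi+A_1:\nabla\xi+A_2\cdot\xi)+\int_\Omega j\cdot\xi(0)+\Lambda(\xi\circ\eta)=0$$
*for all $\xi\in C_c^\infty([0,T)\times\Omega)$. Then this holds for every extension $\xi$ of any $\phi\in\mathcal T$, provided $\xi$ vanishes near $t=T$.*

*Proof.* Mollifications of $\operatorname{Ext}\phi$ converge in $L^2H^m\cap C^0C^1$, and their time derivatives converge in $L^2C^0$. So $\operatorname{Ext}\phi$ is admissible.

The remainder $\xi-\operatorname{Ext}\phi$ vanishes on $\overline{S(t)}\cup\partial\Omega$. Replace each of its components $f$ by $\operatorname{sign}(f)(|f|-s)_+$. The result is supported in the fluid, so it is admissible by mollification. Let $s\to0$ and use dominated convergence. ∎

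## 4 Testing with the normal and with the mean curvature vector

In this section $\eta\in H^1H^m$ is contact-free and takes values in $\mathcal E_M$. Except in Lemma 4.3, no constant depends on $\min h$. We write $J$ for the area element of $\eta|_\Gamma$, and
$$V(t):=1+\|\partial_t\eta\|_{H^m},\qquad U(t):=\|\partial_t\eta\|_{L^\infty},\qquad\gamma':=\frac\gamma{\gamma-1}.$$

### 4.1 The normal force exerted by the fluid

Let $a(t,X)$ be a scalar function on $[0,T]\times\Gamma$ with
$$|a|+|\nabla a|\le C,\qquad|\partial_ta|\le CV.\tag{4.1}$$
For $x\in F(t)$ define
$$\xi_a(t,x):=\sum_{\Theta(X,z)=x,\ 0<z<h(X)}a(t,X)\Big(1-\frac z{h(t,X)}\Big)n(t,X).$$
By Lemma 3.2 and a partition of unity on $\Gamma$, this field is Lipschitz in $x$ and $\partial_t\xi_a\in L^2L^\infty$. It equals $an$ on $\eta(\Gamma)$ and vanishes on $\partial\Omega$.

**Lemma 4.1.** *Let $u\in L^2H_0^1$ with $u\circ\eta=\partial_t\eta$. Let $\rho\ge0$ and $p\ge\rho^\gamma$, with $p+\rho|u|^2\in L^\infty L^1$. Put*
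$$g(t,X):=\frac1h\int_0^h\big(p+\rho(u\cdot n)^2\big)(t,\Theta(X,z))\,dz.$$
*Then, for almost every $t$,*
$$\Big|\int_F\mathbb S(\nabla u):\nabla\xi_a-\nu\int_\Gamma aJ\partial_t\ell\Big|\le C(\mu+\zeta)\big(V+\|\nabla u\|_{L^2(\Omega)}\big),\tag{4.2}$$
*and for every $\tau>0$,*
$$\begin{aligned}&\Big|\int_F(\rho u\cdot\partial_t\xi_a+\rho u\otimes u:\nabla\xi_a+p\operatorname{div}\xi_a)+\int_\Gamma aJg\Big|\\&\qquad\le\tau\int_\Gamma Jg+C_\tau\Big(U^{2\gamma'}+\int_F(p+\rho|u|^2+\rho V^2)\Big).\end{aligned}\tag{4.3}$$

*Proof.* The integrals are linear in $\xi_a$. We may therefore compute them in the coordinates $X\in\Gamma$, $0<z<h$, in which $dx=J(1+O(z))\,dX\,dz$. As local functions of $(t,x)$, these coordinates satisfy
$$\nabla z=n,\qquad|\nabla X|\le C,\qquad(n\cdot\nabla)X=0,\qquad|\partial_tX|+|\partial_tz|\le C(U+zV).$$
By (3.2), $|\nabla h|\le C\sqrt h$ and $|\partial_th|\le C(U+hV)$. Both derivatives vanish almost everywhere on $\{h=r_0\}$. Hence $\xi=a(1-z/h)n$ satisfies
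$$\begin{gathered}\nabla\xi=-\frac ah\,n\otimes n+n\otimes O(h^{-1/2})+O(1),\\ \operatorname{div}\xi=-\frac ah+O(1),\qquad\partial_t\xi=O(U/h)\,n+O(V).\end{gathered}\tag{4.4}$$

*Pressure and inertia.* The leading terms in (4.4) give $-\int_\Gamma aJg$. The other terms are pointwise at most
$$C\rho|u\cdot n|\Big(\frac Uh+\frac{|u|}{\sqrt h}\Big)+C(p+\rho|u|^2+\rho V^2).$$
By Young's inequality, for every $s>0$ the first summand is at most
$$\frac sh\big(\rho(u\cdot n)^2+\rho^\gamma\big)+C_s\Big(\frac{U^{2\gamma'}}h+\rho|u|^2\Big).$$
Integration over $0<z<h$ and $\Gamma$ gives (4.3).

*Viscosity.* Put $G(X):=(\int_0^h|\nabla u|^2dz)^{1/2}$ and $w(X,z):=u(\Theta(X,z))-\partial_t\eta(X)$. Then
$$\|G\|_{L^2(\Gamma)}\le C\|\nabla u\|_{L^2},\qquad w(X,0)=0,\qquad|w|\le\sqrt h\,G.$$
By (4.4), up to an error $C(\mu+\zeta)\int_\Gamma G$, the first integral in (4.2) equals
$$-\int_\Gamma\frac{aJ}h\int_0^hn\cdot\mathbb S(\nabla u)n\,dz .$$
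Let $\operatorname{div}_\Sigma$ be the surface divergence on $\eta(\Gamma)$, acting in the variable $X$. Then
$$n\cdot\mathbb S(\nabla u)n=\nu\,n\cdot\partial_zw+(\zeta-\tfrac23\mu)\big(\operatorname{div}_\Sigma w+O(V+z|\nabla u|)\big).$$
The $O$-term is an admissible error. Next,
$$\int_0^h\operatorname{div}_\Sigma w\,dz=\operatorname{div}_\Sigma\int_0^hw\,dz-w(X,h)\cdot\nabla_\Sigma h .$$
The last term is $O(hG)$. In the first we integrate by parts on the closed surface. Since $|a/h|+|\nabla(a/h)|\le Ch^{-3/2}$ and $|\int_0^hw\,dz|\le h^{3/2}G$, its contribution is $O(\int_\Gamma G)$.

There remains $-\nu\int_\Gamma aJ\,n\cdot w(X,h)/h$. Where $h<r_0$, the no-slip condition gives $w(X,h)=\partial_t\eta(X')-\partial_t\eta(X)$. Moreover $n'/(n\cdot n')=n+O(\sqrt h)$. Thus (3.2) yields
$$|\partial_th-n\cdot w(X,h)|\le Ch(G+V).$$
On $\{h=r_0\}$ this holds as well, because $\partial_th=0$ almost everywhere there. Since $\partial_t\ell=-\partial_th/h$, we obtain (4.2). ∎

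### 4.2 Evolution of the normal

Fix $\theta\in C^\infty(\overline{\Omega_S})$ equal to $-\operatorname{dist}(\cdot,\Gamma)$ on a closed collar of $\Gamma$. Fix also $\chi_0\in C^\infty(\overline{\Omega_S})$, equal to $1$ on $\Gamma$ and supported in a thinner collar. On the deformed collar define
$$\chi:=\chi_0\circ\eta^{-1},\qquad N:=\frac{\nabla(\theta\circ\eta^{-1})}{|\nabla(\theta\circ\eta^{-1})|},\qquad\mathsf H:=\operatorname{div}N .$$
Thus $N$ and $\mathsf H$ are the normal and the mean curvature of the material layers parallel to $\Gamma$. Set
$$\phi_N:=(\chi N)\circ\eta,\qquad\phi_{\mathsf H}:=(\chi^2\mathsf HN)\circ\eta,\qquad Y^2:=\int_S\chi^2|\nabla^mN|^2 .$$
On $\mathcal E_M$, the field $N$ is bounded in $H^{m-1}$ and $\chi$ is bounded in $H^m$. Since $m\ge5$, the function $a=\mathsf H\circ\eta$ satisfies (4.1), and
$$\|\phi_N\|_{H^1H^3}+\|\phi_{\mathsf H}\|_{H^1H^3}\le C\|V\|_{L^2},\qquad\|\phi_N\|_{H^m}\le C(1+Y).\tag{4.5}$$

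We shall differentiate along $Z_i:=\nabla\theta\times e_i$, $i=1,2,3$. These fields are divergence-free. In the collar they span the tangent planes of the layers.

**Lemma 4.2.** *If $Z_i\eta$ and $Z_iZ_k\eta$ belong to $H^1H^m$ for all $i,k$, then*
$$\Big|\frac{Y(t)^2-Y(0)^2}2-\int_0^t\mathcal A(\eta;\partial_t\eta,\phi_{\mathsf H})\Big|\le C\int_0^tV(1+Y^2).$$

*Proof.* The functions $N\circ\eta$ and $\mathsf H\circ\eta$ depend smoothly on the tangential derivatives of $\eta$ of order at most two. Hence both sides are continuous in the norms named in the hypothesis. In collar coordinates, an inward shift followed by mollification approximates $\eta$ in these norms near $\operatorname{supp}\chi_0$. So we may assume that $\eta$ is smooth.

Let $v:=\partial_t\eta\circ\eta^{-1}$, $D_t:=\partial_t+v\cdot\nabla$ and $P:=\mathbb I-N\otimes N$. Then
$$D_t\chi=0,\qquad D_tN_i=-P_{ij}N_k\partial_jv_k,\qquad\mathsf H=P_{ij}\partial_jN_i .$$
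We use the product estimate
$$\|\nabla^if_1\nabla^jf_2\|_{L^2}\le C\|f_1\|_{H^s}\|f_2\|_{H^s},\qquad i+j\le s,\quad s\ge2.\tag{4.6}$$
It implies $\|\chi\nabla^mQ(N)\|_{L^2}\le C(1+Y)$ for every polynomial $Q$. Below, $\partial^I$ runs over all ordered derivatives of order $m$, and repeated indices are summed.

First,
$$D_t\partial^IN_i=-P_{ij}N_k\partial_j\partial^Iv_k+r_1,\qquad\|\chi r_1\|_{L^2}\le CV(1+Y).$$
Indeed, $r_1$ consists of terms $\nabla^lv\,\nabla^{m+1-l}Q(N)$ with $1\le l\le m$. For $l=1$ use $\|\nabla v\|_\infty\le CV$. For $l\ge2$ apply (4.6) to $\nabla^2v$ and $\nabla Q(N)$, with $s=m-2$.

Second,
$$\partial^I(\chi^2\mathsf HN_k)=\chi^2N_kP_{ij}\partial_j\partial^IN_i+r_2,\qquad\|r_2\|_{L^2}\le C(1+Y).$$
Here $r_2$ consists of terms $\nabla^l(\chi^2Q(N))\nabla^{m+1-l}N$ with $1\le l\le m$. For $l=1$ and $l=m$, every occurrence of $\nabla^mN$ carries a factor $\chi$. For the other $l$, apply (4.6) to $\nabla^2(\chi^2Q(N))$ and $\nabla^2N$, with $s=m-3\ge2$.

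The transport theorem and an integration by parts now give
$$\begin{aligned}\frac12\frac d{dt}Y^2&=-\int_S\chi^2\,\partial^IN_i\,P_{ij}N_k\,\partial_j\partial^Iv_k+O(V(1+Y^2))\\&=\int_S\chi^2N_kP_{ij}\,\partial_j\partial^IN_i\;\partial^Iv_k+O(V(1+Y^2))\\&=\int_S\nabla^mv:\nabla^m(\chi^2\mathsf HN)+O(V(1+Y^2)).\end{aligned}$$
There is no boundary term, because the outer normal of $S$ is $N$ and $PN=0$. ∎

The next lemma supplies the hypothesis of Lemma 4.2. We use it only qualitatively.

**Lemma 4.3.** *Suppose that $\partial_t^2\eta+\kappa\mathcal A(\eta;\partial_t\eta,\cdot)=f$ in $L^2(H^m)'$, where $f\in L^2(H^3)'$. Suppose also that $\eta(0)$ and $\partial_t\eta(0)$ are smooth. Then $Z_i\eta,Z_iZ_k\eta\in H^1H^m$.*

*Proof.* With $D_\eta:=(\nabla\eta)^{-\top}\nabla$ we have
$$\mathcal A(\eta;b,\phi)=\int_{\Omega_S}D_\eta^mb:D_\eta^m\phi\,\det\nabla\eta.$$
Functions in $H^{m-1}$ multiply $H^j$ for $0\le j\le m-1$. Hence $\mathcal A$ is a smooth function of $\eta\in H^m$ with values in the bilinear forms on $H^m$. Its derivatives are bounded as long as $\|\eta\|_{H^m}$ and $1/\det\nabla\eta$ are bounded.

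The form $\mathcal A$ is invariant under relabelling. So for a volume-preserving diffeomorphism $\sigma$ of $\overline{\Omega_S}$, the map $\eta\circ\sigma$ solves the same equation with right-hand side $\phi\mapsto\langle f,\phi\circ\sigma^{-1}\rangle$.

Let $\sigma,\sigma'$ be the flows of $Z_i,Z_k$ at a small time $s$. Put
$$\eta_{00}:=\eta,\qquad\eta_{10}:=\eta\circ\sigma,\qquad\eta_{01}:=\eta\circ\sigma',\qquad\eta_{11}:=\eta\circ\sigma\circ\sigma'.$$
Write $b_{00},\dots,b_{11}$ for their time derivatives, and $A_{00},\dots,A_{11}$ for the associated operators $H^m\to(H^m)'$.

Let $y:=\eta_{10}-\eta_{00}$. Test the difference of the two equations with $\partial_ty$. Since $\|\phi\circ\sigma^{-1}-\phi\|_{H^3}\le C|s|\|\phi\|_{H^4}$, inequality (3.1) gives, with $l=1$,
$$\frac d{dt}\|\partial_ty\|_{L^2}^2+c\|\partial_ty\|_{H^m}^2\le C\|\partial_ty\|_{L^2}^2+CV^2\|y\|_{H^m}^2+s^{2l}e_s(t).\tag{4.7}$$
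Here $e_s$ is bounded in $L^1(0,T)$, and the initial values of $y$ and $\partial_ty$ are $O(|s|^l)$. We also have
$$\|y(t)\|_{H^m}^2\le2\|y(0)\|^2_{H^m}+2T\int_0^t\|\partial_ty\|^2_{H^m}.$$
Gronwall's lemma therefore yields $\|y\|_{H^1H^m}\le C|s|^l$. Consequently all differences of the four maps are $O(|s|)$ in $H^1H^m$.

Now let $y:=\eta_{11}-\eta_{10}-\eta_{01}+\eta_{00}$. The same alternating sum of the viscous terms equals
$$\begin{aligned}A_{11}\partial_ty&+(A_{11}-A_{10})(b_{10}-b_{00})+(A_{11}-A_{01})(b_{01}-b_{00})\\&+(A_{11}-A_{10}-A_{01}+A_{00})b_{00}.\end{aligned}$$
The two middle terms are $O(s^2)$ in $L^2(H^m)'$. The last has norm at most $CV(\|y\|_{H^m}+s^2)$. The alternating sum of the right-hand sides is $O(s^2)$ in $L^2(H^5)'$, and $m\ge5$. Thus (4.7) holds with $l=2$. Divide by $s^l$ and let $s\to0$. ∎

## 5 Construction of approximate solutions

There are two parameters. The parameter $\delta$ controls the artificial pressure, the density damping and the contact penalization. The parameter $\varepsilon$ controls the density diffusion and the penalized coupling. Constants written $C$ depend on neither.

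### 5.1 Initial data and contact penalization

Fix $M$ larger than the constant of Lemma 3.1 for motions with total energy and dissipation at most $\mathscr E_0+1$ and $\|\eta(0)\|_{H^m}\le\|\eta_0\|_{H^m}+1$. This fixes $r_0$. For contact-free deformations put
$$K(\eta):=\delta\int_\Gamma\Psi(h)\,dX,\qquad\Psi(h):=(r_0/h-2)_+^3 .$$
By Lemma 3.2, $K$ is of class $C^1$, and
$$\langle DK,\phi\rangle=\delta\int_\Gamma\Psi'(h)Dh[\phi],\qquad\Psi'\le0,\qquad h|\Psi'(h)|\le C(1+\Psi(h)).\tag{5.1}$$
Since $h$ is uniformly Lipschitz on the surface $\Gamma$, a bound on $K$ implies $h\ge c(\delta)>0$.

As in [15], we remove initial contact by pulling the solid inward. Let $\Phi_s$ be the flow of $-\nabla\theta$, and let $h_s$ be the gap of $\eta_0\circ\Phi_s$. For $X\in\Gamma$, the set $\eta_0(B(\Phi_sX,s))$ contains a ball of radius $cs$ about $\eta_0(\Phi_sX)$. It contains no point of the wall and no image of a remote point. Hence $h_s\ge cs$. By (3.2), $|h_s-h_0|\le Cs$. It follows that $h_0\le Ch_s$.

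We smooth $\eta_0\circ\Phi_s$ on a much finer scale, and let $s\to0$ slowly as $\delta\to0$. This gives smooth contact-free maps $\eta_{0,\delta}$, with images in $S(0)$, such that
$$\eta_{0,\delta}\to\eta_0\text{ in }H^{m+1},\qquad K(\eta_{0,\delta})\to0,\qquad Y(0)+\int_\Gamma\ell(0)\le C.\tag{5.2}$$

Choose $v_{0,\delta}\to v_0$ in $L^2$, each a polynomial composed with $\eta_{0,\delta}$. Choose $0\le\rho_{0,\delta}$ and $u_{0,\delta}$ in $C_c^\infty(F(0))$ such that
$$\rho_{0,\delta}\to\rho_0\text{ in }L^\gamma,\qquad\sqrt{\rho_{0,\delta}}\,u_{0,\delta}\to j_0/\sqrt{\rho_0}\text{ in }L^2,\qquad\delta\int\rho_{0,\delta}^\beta\to0 .$$
Here $\beta>\max\{6,\gamma\}$ is fixed.

### 5.2 The penalized problem

Let $p_\delta(\rho):=\rho^\gamma+\delta\rho^\beta$. Let $\omega$ equal $1$ on $F(t)$ and $\delta$ on $S(t)$. At this level the fluid occupies all of $\Omega$. Its density solves
$$\partial_t\rho+\operatorname{div}(\rho u)=\varepsilon\Delta\rho-\delta\rho^2,\qquad\rho(0)=\rho_{0,\delta}+\varepsilon,\tag{5.3}$$
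with the homogeneous Neumann condition. Put
$$\begin{aligned}\mathfrak f_\varepsilon(\xi):={}&\rho u\cdot\partial_t\xi+\rho u\otimes u:\nabla\xi+p_\delta\operatorname{div}\xi-\omega\mathbb S(\nabla u):\nabla\xi\\&-\big(\varepsilon(\nabla\rho\cdot\nabla)u+\tfrac\delta2\rho^2u\big)\cdot\xi.\end{aligned}$$
The two momentum equations are
$$\int_{Q_T}\mathfrak f_\varepsilon(\xi)+\int_\Omega\rho(0)u_{0,\delta}\cdot\xi(0)=\frac1\varepsilon\int_0^T\!\!\int_{\Omega_S}(u\circ\eta-\partial_t\eta)\cdot\xi\circ\eta\tag{5.4}$$
for $\xi\in C_c^\infty([0,T)\times\Omega)$, and
$$\partial_t^2\eta+\kappa\mathcal A(\eta;\partial_t\eta,\cdot)+DE+D_2R+DK=\frac1\varepsilon(u\circ\eta-\partial_t\eta)\quad\text{in }L^2(H^m)',\tag{5.5}$$
with initial data $\eta_{0,\delta}$ and $v_{0,\delta}$.

**Lemma 5.1.** *For small $\delta$ and $\varepsilon\le\varepsilon(\delta)$, problem (5.3)–(5.5) has a solution with*
$$\eta(t)\in\mathcal E_M,\qquad\|V\|_{L^2}\le C,\qquad h\ge c(\delta),\qquad\|u\|_{L^2H_0^1}+\sqrt\varepsilon\|\nabla\rho\|_{L^2(Q_T)}\le C(\delta).$$
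*The energy $\mathscr E_\delta:=\mathscr E+K+\frac\delta{\beta-1}\int\rho^\beta$ satisfies, for almost every $t$,*
$$\begin{aligned}\mathscr E_\delta(t)&+\int_0^t\!\!\int_\Omega\big(\omega\mathbb S(\nabla u):\nabla u+\delta^2\rho^{\beta+1}\big)\\&+\int_0^t\Big(2R+\kappa\mathcal A(\eta;\partial_t\eta,\partial_t\eta)+\frac1\varepsilon\|u\circ\eta-\partial_t\eta\|_{L^2}^2\Big)\le\mathscr E_\delta(0).\end{aligned}\tag{5.6}$$

*Proof.* We use the Galerkin scheme of [10, Section 2] and [20, Chapter 7]. The velocity $u$ lies in the span of the first $j$ Dirichlet eigenfunctions. For the solid we set $\partial_t\eta=v\circ\eta$, where $v(t)$ is a polynomial field of degree at most $j$. We test (5.5) with $\xi\circ\eta$ for all such polynomials $\xi$.

Given $u$, equation (5.3) has a unique solution, and the maximum principle gives positive upper and lower bounds for it. Both mass matrices are positive definite, and all coefficients depend continuously on $(u,v)$. Schauder's theorem gives a local solution.

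Test the momentum equations with $u$ and $\partial_t\eta$. Test (5.3) with the derivative of the pressure potential minus $|u|^2/2$. The last term of $\mathfrak f_\varepsilon$ cancels the contribution of the right-hand side of (5.3) to the kinetic energy, and (5.6) follows. Lemma 3.1 and the bound on $K$ keep $\eta$ in $\mathcal E_M$ and away from contact. So the solution extends to $[0,T]$. Testing (5.3) with $\rho$ bounds $\sqrt\varepsilon\nabla\rho$.

Let $j\to\infty$. Along a subsequence, $\eta_j\to\eta$ in $C([0,T];C^3)$, and hence $\omega_j\to\omega$ almost everywhere. For each polynomial $\xi$, the functions $\int\partial_t\eta_j\cdot\xi\circ\eta_j$ are equicontinuous in time. So $\partial_t\eta_j(t)$ converges weakly in $L^2$ for every $t$. Interpolation gives the first of the convergences
$$\partial_t\eta_j\to\partial_t\eta\ \text{ in }L^2H^{m-1},\qquad1_{S_j}\nabla^mv_j\rightharpoonup1_S\nabla^mv\ \text{ in }L^2(Q_T).\tag{5.7}$$
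The second limit is identified on compact subsets of the open solid and fluid regions, whose union has full measure. We obtain (5.5) for test functions $\xi\circ\eta$. By Lemma 3.3 and density, it holds in $L^2(H^m)'$.

The limit in the fluid equations is that of [10, Section 2], where $\rho_j$ converges strongly in $L^2H^1$. The damping terms converge by the bound in $L^{\beta+1}$. The penalization is linear in the velocities and converges weakly. ∎

### 5.3 Estimate of the normal

**Lemma 5.2.** *This solution satisfies*
$$\sup_t\|\phi_N\|_{H^m}^2\le C+C\sup_t\Big|\int_0^t\Big(\int_\Omega\mathfrak f_\varepsilon(\operatorname{Ext}\phi_{\mathsf H})-\langle DK,\phi_{\mathsf H}\rangle\Big)\Big| .$$

*Proof.* The terms $DE$, $D_2R$, $DK$ and the penalization belong to $L^2(H^3)'$. By Lemma 4.3, we have $\phi_{\mathsf H}\in H^1H^m$, and Lemma 4.2 applies.

On $(0,t)$, test (5.5) with $\phi_{\mathsf H}$ and (5.4) with $\operatorname{Ext}\phi_{\mathsf H}$. The penalization cancels. By (4.5) and (5.6), the solid inertia, the terms with $DE$ and $D_2R$, and the momenta at times $0$ and $t$ are all bounded by $C$. Hence $\kappa|\int_0^t\mathcal A(\eta;\partial_t\eta,\phi_{\mathsf H})|$ is bounded by the right-hand side of the claim. Conclude with Lemma 4.2, Gronwall's lemma, (5.2) and (4.5). ∎

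## 6 The interaction limit and the density dissipation limit $\varepsilon\to0$

In this section and the next we use the interior theory of Lions and Feireisl. Let $Q_F$ be the open space-time fluid region of the limit. On its compact subsets, the approximate equations eventually have constant viscosity and no penalization. Under the energy bounds and $\gamma>3/2$, the following holds along a subsequence for $\psi\in C_c^\infty(Q_F)$. A bar denotes a weak limit.

- **(LF1)** $\rho_ju_j\otimes u_j\rightharpoonup\rho u\otimes u$ in $\mathcal D'(Q_F)$.
- **(LF2)** In the limit $\delta\to0$, $\int\psi\,p_\delta(\rho_\delta)\rho_\delta^{\alpha}\le C(\psi)$ for some $\alpha>0$.
- **(LF3)** $\lim\int\psi\,(p_j-\nu\operatorname{div}u_j)\,b(\rho_j)=\int\psi\,(\overline p-\nu\operatorname{div}u)\,\overline{b(\rho)}$.

In (LF3) one takes $b(\rho)=\rho$ for the limit $\varepsilon\to0$, where the density is bounded in $L^{\beta+1}$. For the limit $\delta\to0$ one takes the usual concave truncations $b=T_k$.

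These results are in [17] and [10, Sections 3 and 4]; their local forms are in [20, Chapter 7] and [5]. The proofs use only the test functions $\psi\nabla\Delta^{-1}[\tilde\psi\,b(\rho)]$, and they allow source terms bounded in $L^2(Q_T)$. Our terms $\delta\rho^2$ and $\delta\rho^2u$ are of this kind, since $\delta\|\rho^2\|_{L^\infty L^3}\le C\delta^{2/3}$.

In the next statement, $\mathfrak f$ and $\mathcal S$ are formed with $p=p_\delta(\rho)$ and the approximate data.

**Proposition 6.1.** *For every small $\delta$ there is a triple $(\eta,\rho,u)$ with the following properties.*

1. *$\eta(t)\in\mathcal E_M$, $h\ge c(\delta)$, $u\circ\eta=\partial_t\eta$, and $\rho=0$ in $S(t)$. Inequality (5.6) holds without the penalization term, and*
$$\|V\|_{L^2}+\|U\|_{L^{2\gamma'}}+\|u\|_{L^2H_0^1}+\|\rho u\otimes u\|_{L^2L^{6\gamma/(4\gamma+3)}}\le C.\tag{6.1}$$
2. *$\partial_t\rho+\operatorname{div}(\rho u)=-\delta\rho^2$ holds in the renormalized sense in $(0,T)\times\mathbb R^3$.*
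3. *For $\phi\in\mathcal T$ and any extension $\xi$ vanishing near $t=T$,*
$$\begin{aligned}&\int_0^T\Big(\int_F\mathfrak f(\xi)-\langle DK,\phi\rangle\Big)+\int_\Omega\rho_{0,\delta}u_{0,\delta}\cdot\xi(0)+\mathcal S(\phi)\\&\qquad=\delta\int_0^T\!\!\int_S\mathbb S(\nabla u):\nabla\xi+\frac\delta2\int_{Q_T}\rho^2u\cdot\xi .\end{aligned}\tag{6.2}$$
4. *The number $\mathcal Y:=\sup_t\|\phi_N\|_{H^m}$ is finite, and*
$$\mathcal Y^2\le C+C\sup_t\Big|\int_0^t\Big(\int_F\mathfrak f(\operatorname{Ext}\phi_{\mathsf H})-\langle DK,\phi_{\mathsf H}\rangle\Big)\Big|.\tag{6.3}$$

*Proof.* Along a subsequence, $\eta_\varepsilon\to\eta$ in $C([0,T];C^3)$, $u_\varepsilon\rightharpoonup u$ in $L^2H^1_0$, and $\rho_\varepsilon\to\rho$ in $C_w([0,T];L^\beta)$. Hence $\rho_\varepsilon u_\varepsilon\rightharpoonup\rho u$. By (5.6), $u\circ\eta=\partial_t\eta$.

*The density vanishes in the solid.* The limit satisfies $\partial_t\rho+\operatorname{div}(\rho u)=-\delta\overline{\rho^2}\le0$. For $0\le\psi\in C_c^\infty(\Omega_S)$, the function $\psi\circ\eta^{-1}$ is transported by $u$. Thus $\int\rho\,\psi\circ\eta^{-1}$ is nonincreasing, and it is zero initially. So $\rho=0$ in $S(t)$, and $\int_{S(t)}\rho_\varepsilon\to0$ uniformly in $t$. Together with (LF1), this identifies the convective term in all of $Q_T$.

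*The solid velocity.* Test with $\phi\in C_c^\infty(\Omega_S)$ and $\xi=\phi\circ\eta_\varepsilon^{-1}$. The fluid momentum inside the solid tends to zero. Therefore $\int\partial_t\eta_\varepsilon\cdot\phi$ is equicontinuous up to a vanishing error, and (5.7) holds again.

*The density converges strongly.* By (LF3) and the monotonicity of $p_\delta$, we have $\overline{\rho\operatorname{div}u}\ge\rho\operatorname{div}u$ in $Q_F$. Both sides vanish in the solid. Since $\rho\in L^2$, the limit equation can be renormalized [20, Lemma 6.9]. Comparing it with (5.3) for the function $\rho\log\rho$ gives
$$\int_\Omega\big(\overline{\rho\log\rho}-\rho\log\rho\big)(t)\le-\delta\int_0^t\!\!\int_\Omega\big(\overline{\rho^2\log\rho}-\overline{\rho^2}\log\rho\big).$$
The last product is integrable because $\overline{\rho^2}\le(\rho\,\overline{\rho^3})^{1/2}$; it is taken to be zero where $\rho=0$. The right-hand side is nonpositive, since $s^2\log(s/\rho)\ge\rho(s-\rho)$ for $s\ge0$ and $\rho>0$.

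Thus $\rho_\varepsilon\to\rho$ almost everywhere along a subsequence. The bound in $L^{\beta+1}(Q_T)$ gives convergence of the pressure in $L^1(Q_T)$. This proves Claim 2 and, with Lemma 3.3, Claim 3.

*Uniform bounds.* The energy inequality follows by lower semicontinuity. The symmetric gradient of $u$ is controlled by the dissipation in $F$ and by $V$ in $S$. Korn's inequality in $H_0^1(\Omega)$ then bounds $u$, and Hölder's inequality bounds $\rho u\otimes u$. Finally,
$$U\le C\|\partial_t\eta\|_{L^2}^{1-3/(2m)}V^{3/(2m)},\qquad\frac{3\gamma'}m<\frac95<2.$$
This proves (6.1).

*The normal.* By (4.5) and (5.7), the fields $\operatorname{Ext}\phi_{\mathsf H}$ converge in $C([0,T];C^1)$, and their time derivatives converge in $L^2L^\infty$. Hence the integrals in Lemma 5.2 converge. The convergence is uniform in $t$, by equi-integrability. The limit differs from the integral in (6.3) by terms like those on the right of (6.2), and these are bounded by $C$. Weak lower semicontinuity gives Claim 4. ∎

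Multiply the test function in (6.2) by cut-offs in time that tend to $1_{[0,t]}$. For every $t$, every $\phi\in\mathcal T$ and every extension $\xi$, we obtain
$$\Big|\int_0^t\Big(\int_F\mathfrak f(\xi)-\langle DK,\phi\rangle-\kappa\mathcal A(\eta;\partial_t\eta,\phi)\Big)\Big|\le C\big(\|\xi\|_\infty+\|\phi\|_{H^1H^3}\big).\tag{6.4}$$

## 7 Vanishing artificial pressure and vanishing contact penalization, $\delta\to0$

### 7.1 Uniform estimates up to contact

In this subsection $(\eta,\rho,u)$ is the triple from Proposition 6.1, and $p=p_\delta(\rho)$. Put
$$L(t):=\int_\Gamma J\ell,\qquad\Pi(t):=\int_0^t\!\!\int_\Gamma\big(Jg+\delta|\Psi'(h)|\big).$$
Both are finite, since $h\ge c(\delta)$.

**Proposition 7.1.** *Uniformly in $\delta$, we have $\mathcal Y+\Pi(T)+\sup_tL(t)\le C$.*

*Proof.* Let $a$ satisfy (4.1). By Lemma 4.1, (6.1) and an integration by parts in time,
$$\Big|\int_0^t\!\!\int_F\mathfrak f(\xi_a)+\int_0^t\!\!\int_\Gamma aJg+\nu\int_\Gamma(aJ\ell)(t)\Big|\le\frac12\Pi(t)+C+C\int_0^tVL .\tag{7.1}$$
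Here we used $L(0)\le C$ and $|\partial_t(aJ)|\le CV$.

*The normal.* Since $\mathcal Y<\infty$, we have $\phi_N\in\mathcal T$. The field $\xi_1$ extends it to the fluid. By (3.2), $Dh[\phi_N]$ equals $-1+O(h)$ opposite the wall, and $-1+1/(n\cdot n')+O(h)$ opposite the solid. As $n\cdot n'<0$, (5.1) and the bound on $K$ give
$$\langle DK,\phi_N\rangle\ge\delta\int_\Gamma|\Psi'(h)|-C .$$
Insert this and (7.1) into (6.4):
$$\frac12\Pi(t)+\nu L(t)\le C(1+\mathcal Y)+C\int_0^tVL.$$
By Gronwall's lemma,
$$\Pi(T)+\sup_tL\le C(1+\mathcal Y).\tag{7.2}$$

*The mean curvature vector.* Take $a=\mathsf H\circ\eta$. The field $\operatorname{Ext}\phi_{\mathsf H}-\xi_a$ vanishes on $\partial F$ and is bounded by $C$. Continued by zero, it is an extension of $\phi=0$. So by (6.4) we may replace $\operatorname{Ext}\phi_{\mathsf H}$ by $\xi_a$ in (6.3). Moreover $|\langle DK,\phi_{\mathsf H}\rangle|\le C\delta\int_\Gamma|\Psi'(h)|$. With (7.1), this gives
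$$\mathcal Y^2\le C\big(1+\Pi(T)+\sup_tL\big).\tag{7.3}$$

Together, (7.2) and (7.3) yield $\mathcal Y^2\le C(1+\mathcal Y)$, and the claim follows. ∎

**Corollary 7.2.** *There is $\alpha>0$ such that, uniformly in $\delta$,*
$$\int_0^T\!\!\int_{\{\operatorname{dist}(x,\partial F(t))<r\}}p\le Cr^\alpha .$$

*Proof.* We may assume that $r$ is small.

*Near the solid.* In the definition of $\xi_a$, replace $a$ by $\min\{z,r\}$. This gives an extension $\xi$ of $\phi=0$ with $|\xi|\le Cr$. On each ray,
$$\operatorname{div}\xi\ge1_{\{z<r\}}-\frac{Cr}h,\qquad|\nabla\xi|+\frac{|\partial_t\xi|}V\le C\Big(1_{\{z<r\}}+\frac{\min\{z,r\}}h\Big).$$
The last bracket is at most $2$, and its integral over $(0,h)$ is at most $2r$. So its $L^s$ norm is $O(r^{1/s})$ for every $s<\infty$.

Since $6\gamma/(4\gamma+3)>1$, the inertial and viscous terms in (6.4) are $O(r^\alpha)$ for some $\alpha>0$. The term $Cr/h$ contributes at most $Cr\,\Pi(T)$. By Claim 4 of Lemma 3.2,
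$$\int_0^T\!\!\int_{\{\operatorname{dist}(x,S(t))<r\}}p\le Cr^\alpha.\tag{7.4}$$

*Near the wall.* Let $d:=\operatorname{dist}(\cdot,\partial\Omega)$, which is smooth on some collar $\{d\le d_0\}$. Take
$$\xi:=\min\{d,r\}\Big(1-\frac d{d_0}\Big)_+\min\Big\{1,\frac{\operatorname{dist}(x,S(t))}{\sqrt r}\Big\}\nabla d .$$
This is again an extension of zero, and
$$\operatorname{div}\xi\ge1_{\{d<r,\ \operatorname{dist}(x,S)\ge\sqrt r\}}-C\sqrt r,\qquad|\nabla\xi|+\frac{|\partial_t\xi|}V\le C(1_{\{d<r\}}+\sqrt r).$$
Apply (6.4) as before and add (7.4) with $\sqrt r$ in place of $r$. The claim follows after decreasing $\alpha$. ∎

### 7.2 Convergence of pressure

We now restore the index $\delta$. Along a subsequence,
$$\eta_\delta\to\eta\text{ in }C([0,T];C^3),\qquad u_\delta\rightharpoonup u\text{ in }L^2H_0^1,\qquad\rho_\delta\to\rho\text{ in }C_w([0,T];L^\gamma).$$
The limit takes values in $\mathcal E_M$ and may have contact. It satisfies items 1 and 2 of Definition 2.1. Since $\delta\rho_\delta^2\to0$, it also satisfies the continuity equation. The set $\eta(t,\Gamma)\cup\partial\Omega$ has zero volume. Therefore (LF1) and (6.1) give $\rho_\delta u_\delta\otimes u_\delta\rightharpoonup\rho u\otimes u$ in $L^1(Q_T)$.

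By (LF2), $\delta\rho_\delta^\beta\to0$ in $L^1_{\rm loc}(Q_F)$. As in [10, Section 4], (LF3) implies, for $0\le\psi\in C_c^\infty(Q_F)$,
$$\limsup_{\delta\to0}\int\psi\,|T_k(\rho_\delta)-T_k(\rho)|^{\gamma+1}\le\nu\int\psi\big(\overline{T_k(\rho)\operatorname{div}u}-\overline{T_k(\rho)}\operatorname{div}u\big).$$
The truncations are bounded and vanish in the solid. So this inequality extends to $\psi=1$ on $Q_T$.

The right-hand side is at most $C\limsup\|T_k(\rho_\delta)-T_k(\rho)\|_{L^2}$. Hence the left-hand side is bounded uniformly in $k$. Also, the integrand on the right is nonnegative in $Q_T$.

The remaining argument in [10, Section 4] uses only these two facts and the continuity equations. It shows that $\rho$ is a renormalized solution and that $\rho_\delta\to\rho$ in $L^1(Q_T)$. For fixed $k$, the damping contributes only $O(\delta^{2/3})$ to that argument.

By (LF2) and Vitali's theorem, $p_\delta(\rho_\delta)\to\rho^\gamma$ in $L^1_{\rm loc}(Q_F)$. On compact subsets of the solid region, both eventually vanish. For small $\delta$, the $r$-neighbourhood of $\eta(t,\Gamma)\cup\partial\Omega$ lies in the $2r$-neighbourhood of $\partial F_\delta(t)$. Thus Corollary 7.2 gives
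$$p_\delta(\rho_\delta)\to\rho^\gamma\quad\text{strongly in }L^1(Q_T).\tag{7.5}$$

### 7.3 Convergence of the solid terms and conclusion

*Proof of Theorem 1.1.* Test functions supported inside the solid give (5.7) once more. Fix $\xi\in C_c^\infty([0,T)\times\Omega)$. The terms of $\mathcal S(\xi\circ\eta_\delta)$ containing the inertia, $DE$ and $D_2R$ converge, by the strong convergence of $\eta_\delta$ and $\partial_t\eta_\delta$. The multipolar term is $\kappa\int_0^T\int_{S_\delta}\nabla^mu_\delta:\nabla^m\xi$, which converges by (5.7).

For the contact penalization, (3.2) gives $|Dh_\delta[\xi\circ\eta_\delta]|\le C(\xi)h_\delta$. This holds opposite the wall too, because $\xi=0$ there. For every $r>0$, therefore,
$$\int_0^T|\langle DK,\xi\circ\eta_\delta\rangle|\le C(\xi)\,\delta\int_0^T\!\!\int_\Gamma h_\delta|\Psi'(h_\delta)|\le C(\xi)\big(r\,\Pi(T)+C_r\delta\big).$$
Let $\delta\to0$ and then $r\to0$. The penalization disappears.

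The right-hand side of (6.2) also tends to zero. With (7.5), we obtain (2.1). The energy inequality follows from (5.6), the convergence of the data and lower semicontinuity. ∎

*Proof of Theorem 1.2.* By Lemma 3.2, $h_\delta\to h$ uniformly. Proposition 7.1 and Fatou's lemma give Claim 1 for every $t$. Truncation of the gap changes its logarithm only by a bounded function.

For the first bound of Claim 2, use (7.5) to pass to the limit in the bound on $\Pi(T)$ over the rays with $h>r$, and let $r\to0$. The second bound follows from Corollary 7.2 and (7.5). Claim 3 follows from $\mathcal Y\le C$, since $n$ is the trace of $\phi_N$. ∎

## 8 An example of contact in finite time

*Proof of Proposition 1.3.* Choose $W$ so that the identity minimizes $E$. Let
$$\Omega_S=\{\tfrac12<|X-2e_3|<1\},\qquad\Omega\cap B(0,10)=\{x_3>0\}\cap B(0,10).$$
Take $\eta_0=\mathrm{id}$, $v_0=-e_3$, $j_0=0$ and $\zeta=\mu\le1$. Let $\rho_0$ equal $\mu$ in the cavity and $0$ outside the shell. The constants below are independent of $\mu$.

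Suppose a weak solution is contact-free on $[0,2]$. The continuity equation then keeps $\rho=0$ outside the shell. Let $[0,t_*]\subset[0,2]$ be the maximal interval on which
$$\|\eta(t)-\mathrm{id}+te_3\|_{C^2}\le s_0 .$$
For a small fixed $s_0$ we have $t_*<2$, since the solid stays in $\Omega$.

On this interval the image of the outer sphere $\Gamma_o$ is uniformly convex. So its rays can only hit the floor, and $h(X)\ge c|X-X_0(t)|^2$ on $\Gamma_o$, where $X_0(t)$ is the lowest point. In particular $\int_{\Gamma_o}\ell\le C$.

Let $\xi$ equal $e_3$ on the solid and the cavity, $(1-z/h)e_3$ on the rays from $\Gamma_o$, and zero elsewhere. It is admissible by Lemma 3.3. By Lemma 3.2, $|e_3+n|\le C\sqrt h$ on $\Gamma_o$. So outside the shell, $\xi$ differs from $\xi_{-1}$ by a field whose gradient is bounded in $L^2$.

The energy inequality and Korn's inequality give $\|\nabla u\|_{L^2(Q_T)}\le C/\sqrt\mu$. Hence (4.2) and the bound on $\ell$ yield
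$$\Big|\int_0^t\!\!\int_F\mathbb S(\nabla u):\nabla\xi\Big|\le C\sqrt\mu,\qquad t\le t_*.$$
The momentum of the gas is also $O(\sqrt\mu)$. So (2.1) gives $\int_{\Omega_S}(\partial_t\eta+e_3)\cdot e_3=O(\sqrt\mu)$ for almost every $t\le t_*$.

Since $E(\eta)\ge E(\mathrm{id})$, the energy inequality now implies
$$\frac12\|\partial_t\eta+e_3\|_{L^2}^2+\kappa\int_0^t\mathcal A(\eta;\partial_t\eta,\partial_t\eta)\le C\mu^\gamma+\int_{\Omega_S}(\partial_t\eta+e_3)\cdot e_3\le C\sqrt\mu .$$
By (3.1), $\|\eta(t_*)-\mathrm{id}+t_*e_3\|_{C^2}\le C\mu^{1/4}$. For small $\mu$ this contradicts the maximality of $t_*$. ∎
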